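\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inv}{inv}

\title{First-passage exponents of many Brownian particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The probability that the $n$th rightmost of $N$ independent Brownian particles stays positive up to time $t$ decays like $t^{-\beta_n(N)}$. We determine the first-order asymptotics of $\beta_n(N)$ as $N\to\infty$, for all ranks $n$. When $(n-N/2)/\sqrt N$ converges, the exponent converges, as predicted by Ben-Naim and Krapivsky (2010). The limit is the persistence exponent of a stationary Gaussian process with arcsine covariance. Above this window the exponent is asymptotic to $N$ times an explicit rate function. Below it, the exponent is asymptotic to a binomial tail multiplied by a polynomial factor and a constant of Pickands type. In particular, $\beta_1(N)$, the exit exponent of the complement of an orthant, is asymptotic to a constant times $N^22^{-N}$. This closes a gap of order $N^2$ between the bounds of Humbert and Raschel (2024). We also prove the conjectured formula for the limiting exponents of the rank of the initial leader, and we show that the corresponding formula conjectured for the number of inversions is false at every level.
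\end{abstract}

\section{Introduction}

Let $B=(B_1,\dots,B_N)$ be a standard Brownian motion in $\RR^N$, viewed as $N$ independent particles on the line. Write $x_{(1)}\ge\dots\ge x_{(N)}$ for the ranked coordinates of $x\in\RR^N$. If $x_{(n)}>0$, then
\begin{equation}\label{eq:def}
\PP_x\big(B_{(n)}(s)>0\text{ for all }s\le t\big)\sim C(x)\,t^{-\beta_n(N)},\qquad t\to\infty,
\end{equation}
where $\sim$ means that the ratio tends to one. Closed forms such as $\beta_N(N)=N/2$ and $\beta_1(2)=1/3$ are exceptional, and already $\beta_1(3)$ is known only numerically. This paper studies the exponents $\beta_n(N)$, and two related families, when the number of particles is large.

\subsection{Background}
The event in \eqref{eq:def} says that $B$ stays in the cone $D_{n,N}\doteq\{x:x_{(n)}>0\}$. Let $D$ be a connected open cone whose trace on the unit sphere is regular for the Dirichlet problem and has principal Dirichlet eigenvalue $\Lambda(D)$. By DeBlassie \cite{DB} and Ba\~nuelos and Smits \cite{BS}, the probability of staying in $D$ up to time $t$ is asymptotic to a constant times $t^{-\beta(D)}$, where
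\begin{equation}\label{eq:sphere}
2\beta(D)\,\big(2\beta(D)+N-2\big)=\Lambda(D).
\end{equation}
Thus $\beta_n(N)=\beta(D_{n,N})$. We also consider the cones
\[
D^{\rm lead}_{n,N}\doteq\big\{x:\#\{j\ge2:x_j\ge x_1\}<n\big\},\qquad
D^{\rm inv}_{k,N}\doteq\{x:\inv(x)<k\},
\]
where $\inv(x)\doteq\#\{i<j:x_i\ge x_j\}$. In the first, particle $1$ is among the $n$ leaders. In the second, fewer than $k$ pairs are out of order. Each of the three cones satisfies $D+K\subset D$ for some open convex cone $K$. It is therefore connected and satisfies an exterior cone condition, so the above applies.

We use a stationary description of $\beta(D)$. The process $X(t)\doteq e^{-t/2}B(e^t)$, with $B(0)=0$, is a stationary Ornstein--Uhlenbeck process. It is reversible for the standard Gaussian measure $\gamma_N$, and its generator and Dirichlet form are
\[
\cL=\tfrac12(\Delta-x\cdot\nabla),\qquad \cE(f)=\tfrac12\int|\nabla f|^2\,d\gamma_N .
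\]
Let $\psi>0$ be the principal eigenfunction on the sphere. Then $|x|^{2\beta(D)}\psi(x/|x|)$ is harmonic and homogeneous, so it is a positive Dirichlet eigenfunction of $-\cL$ in $D$ with eigenvalue $\beta(D)$. Hence
\begin{equation}\label{eq:var}
\beta(D)=\inf\Big\{\cE(f):f\in H^1_0(D,\gamma_N),\ \int f^2d\gamma_N=1\Big\}.
\end{equation}
We take \eqref{eq:var} as the definition of $\beta(D)$ for every nonempty open set $D\subset\RR^N$. For a half-line, $\theta_0(y)\doteq\beta((y,\infty))$ is the smallest root $\theta$ of $\mathsf D_{2\theta}(y)=0$, where $\mathsf D_\nu$ is the parabolic cylinder function (cf.\ \cite{Br}). In particular $\theta_0(0)=1/2$. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function.

\subsection{Predictions and known bounds}
Ben-Naim and Krapivsky \cite{BK} and Ben-Naim \cite{BN} studied these exponents by simulating random walks and by replacing each cone with a circular cone of the same solid angle. See also the survey \cite{BKs}. They made the following predictions for $N\to\infty$.
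\begin{itemize}
\item[(a)] If $(n-N/2)/\sqrt N\to z$, then $\beta_n(N)$ converges to a function of $z$ \cite{BK}. This function was not identified. At $z=0$ the simulations give $1.16$, whereas the circular cone gives $1/2$.
\item[(b)] If $n/N\to p\in(0,1)$, then $\beta(D^{\rm lead}_{n,N})\to\theta_0(\Phi^{-1}(1-p))$ \cite{BK}.
\item[(c)] If $6N^{-3/2}(k-N(N-1)/4)\to z$, then $\beta(D^{\rm inv}_{k,N})\to\theta_0(-z)$ \cite{BN}.
\end{itemize}
To our knowledge, none of these has been proved or disproved. The closest rigorous result is due to Humbert and Raschel \cite{HR}, who treat the complement $D_{1,N}$ of an orthant by methods of spectral geometry. They prove that $cN2^{-N}\le\Lambda(D_{1,N})\le CN^32^{-N}$, or equivalently
\begin{equation}\label{eq:HR}
c\,2^{-N}\le\beta_1(N)\le CN^22^{-N}.
\end{equation}

\subsection{Our contributions}
Put $z_N\doteq(n-N/2)/\sqrt N$ and $\lambda\doteq1-2(n-1)/N$. Theorems \ref{thm:window}--\ref{thm:above} show that
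\[
\beta_n(N)\sim
\begin{cases}
\pi^{-2}\kappa(\lambda)\,\lambda^4N^2\,2^{-N}\sum_{k<n}\binom Nk, & z_N\to-\infty,\\[2pt]
\theta_1(2z), & z_N\to z\in\RR,\\[2pt]
N\,\cI(n/N), & z_N\to\infty .
\end{cases}
\]
Every sequence of ranks has a subsequence in one of these regimes. Here $\theta_1$ is a Gaussian persistence exponent, $\cI$ is an explicit rate function, and $\kappa$ is a positive continuous function on $[0,1]$ defined through the current of a Poisson system of Brownian particles. The functions $\theta_1$ and $\kappa$ are characterized probabilistically, and we do not have closed forms for them.

The middle line proves (a). The first line, at $n=1$, replaces \eqref{eq:HR} by an exact asymptotic. Theorem \ref{thm:other} proves (b) and disproves (c): the inversion exponents do converge, but for every $z$ the limit is strictly larger than predicted.

\subsection{Proof overview}
On a bounded time interval, the centered and scaled number of positive coordinates of $X$ converges to a Gaussian process. The exponent, however, is defined by sending time to infinity before $N$. Proposition \ref{prop:key} allows the limits to be interchanged. In every dimension and for every open set, it shows that the survival probability up to time $T$ determines the exponent within a factor $1+4/T$. Its proof uses only the logarithmic Sobolev inequality. Theorems \ref{thm:window} and \ref{thm:other} then follow from fluctuation limits.

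Below the window, exits are rare and occur in short clusters. We count the clusters on a fine grid, following the approach of Albin \cite{Al} and Albin and Choi \cite{AC} to the theorem of Pickands \cite{Pi}. To pass from the grid to continuous time, we translate all particles by a small amount and bound the cost by the Cameron--Martin formula. Above the window, we combine superadditivity of Fisher information \cite{Ca} with a change of drift in the manner of Donsker and Varadhan \cite{DV}.

\subsection{Related Work and Future Research}
The Gaussian process in Theorem \ref{thm:window} is the stationary form of Swanson's limit for the median of independent Brownian motions \cite{Sw}. Fractional Brownian motion with Hurst index $1/4$, which enters $\kappa(0)$, is the classical limit for a tagged particle in a Poisson system \cite{DGL}. Continuity of persistence exponents within the class of Gaussian processes is studied in \cite{DM}. Our prelimit processes are not Gaussian, and we rely on reversibility instead. The main step of Proposition \ref{prop:key} is a reverse H\"older inequality for a ground state, and sharp inequalities of this type in Gauss space appear in \cite{BCF}. Extremes of order statistics with $N$ fixed and a high level are treated in \cite{DHJL}. The case $n=1$ of the leader problem is the Brownian pursuit problem, for which Li and Shao \cite{LS} proved that the exponent is asymptotic to $\frac14\log N$.

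We leave open the rates of convergence in our theorems, and the behavior of the inversion exponents outside their scaling window.

\section{Main Results}

Throughout, $n$ and $k$ may depend on $N$, and limits are taken as $N\to\infty$ unless stated otherwise. For $c\in(0,1]$, let $G_c$ be the continuous, centered, stationary Gaussian process with covariance
\[
\rho_c(t)\doteq\frac{\arcsin(ce^{-|t|/2})}{\arcsin c},
\]
and let $G_0$ be the Ornstein--Uhlenbeck process, with covariance $\rho_0(t)\doteq e^{-|t|/2}$. Define
\[
\theta_c(y)\doteq-\lim_{T\to\infty}\frac1T\log\PP\Big(\min_{[0,T]}G_c>y\Big),\qquad y\in\RR .
\]
The limit exists by Slepian's inequality and subadditivity. For $c=0$ it agrees with the earlier definition, by Proposition \ref{prop:key}.

\begin{theorem}\label{thm:window}
If $(n-N/2)/\sqrt N\to z\in\RR$, then $\beta_n(N)\to\theta_1(2z)\in(0,\infty)$.
\end{theorem}

The next result involves a family of processes $Z_\ell$, $\ell\in[0,1]$. For $\ell>0$, start independent standard Brownian particles from a Poisson process with intensity
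\begin{equation}\label{eq:intensity}
\sqrt{\pi/2}\;\ell^{-2}\big((1+\ell)\one\{x\le0\}+(1-\ell)\one\{x>0\}\big)\,dx .
\end{equation}
Let $J(s)$ be the number of particles that start in $(-\infty,0]$ and are positive at time $s$, minus the number that start positive and are in $(-\infty,0]$ at time $s$. Let $U$ be an independent nonnegative integer variable with $\PP(U\ge j)=(\frac{1-\ell}{1+\ell})^j$ for $j\ge1$. Set
\[
Z_\ell(s)\doteq\ell\,(J(s)-U),\qquad Z_0(s)\doteq\sqrt s+W^{1/4}(s)-U_0 .
\]
Here $W^{1/4}$ is a fractional Brownian motion with variance $\sqrt s$ at time $s$, and $U_0$ is an independent exponential variable with mean $1/2$. For $\delta>0$, let
\[
\kappa_\delta(\ell)\doteq\delta^{-1}\,\PP\big(Z_\ell(j\delta)>0\text{ for all integers }j\ge1\big).
\]

\begin{theorem}\label{thm:below}
The limit $\kappa(\ell)\doteq\lim_{\delta\downarrow0}\kappa_\delta(\ell)$ exists and defines a continuous function $\kappa:[0,1]\to(0,\infty)$. If $(n-N/2)/\sqrt N\to-\infty$ and $\lambda\doteq1-2(n-1)/N$, then
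\[
\beta_n(N)\sim\frac{\kappa(\lambda)}{\pi^2}\,\lambda^4N^2\,2^{-N}\sum_{k=0}^{n-1}\binom Nk .
\]
\end{theorem}

\begin{corollary}\label{cor:orthant}
We have $1/4\le\kappa(1)\le e^2$, and
\[
\beta_1(N)\sim\frac{\kappa(1)}{\pi^2}\,\frac{N^2}{2^N},\qquad
\Lambda(D_{1,N})\sim\frac{2\kappa(1)}{\pi^2}\,\frac{N^3}{2^N}.
\]
\end{corollary}

For ranks above the window, define for $p\in[1/2,1]$
\[
\cI(p)\doteq\inf\Big\{\cE(f):f\in H^1(\RR,\gamma_1),\ \int f^2d\gamma_1=1,\ \int_0^\infty f^2d\gamma_1\ge p\Big\}.
\]

\begin{theorem}\label{thm:above}
For all $N/2\le n\le N$ we have $\beta_n(N)\ge N\cI(n/N)$. If $(n-N/2)/\sqrt N\to\infty$, then $\beta_n(N)\sim N\cI(n/N)$. Moreover, $\cI(1)=1/2$ and $\cI(\frac12+s)\sim s^2/(2\log2)$ as $s\downarrow0$.
\end{theorem}

Since the three regimes are adjacent, the outer two give the tails of the scaling function.

\begin{corollary}\label{cor:tails}
As $y\to-\infty$, $\theta_1(y)\sim\pi^{-2}\kappa(0)\,y^4\Phi(y)$. As $y\to\infty$, $\theta_1(y)\sim y^2/(8\log2)$.
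\end{corollary}

\begin{remark}
The following two identifications are not needed in the proofs.

(i) The process $-2Z_0(s/4)$ has the law of $\sqrt2W^{1/4}(s)-\sqrt s$ plus an independent unit exponential variable. The formula of \cite{AC} for the Pickands constant $H_\alpha$ thus gives $\kappa(0)=4H_{1/2}$.

(ii) The function $\cI$ is the rate function for the occupation time of a half-line by $G_0$ (cf.\ \cite{MB}). By convex duality, $\cI(p)=\sup_{\mu\ge0}\{e_\mu-\mu(1-p)\}$, where $e_\mu$ is the lowest eigenvalue of $-\cL+\mu\one_{(-\infty,0)}$. Matching parabolic cylinder functions at the origin shows that $e_\mu$ is the root in $[0,1/2)$ of
\[
\frac{\Gamma(\frac12-e_\mu)}{\Gamma(-e_\mu)}+\frac{\Gamma(\frac12+\mu-e_\mu)}{\Gamma(\mu-e_\mu)}=0 .
\]
\end{remark}

Our last theorem settles predictions (b) and (c).

\begin{theorem}\label{thm:other}
(i) If $n/N\to p\in(0,1)$, then $\beta(D^{\rm lead}_{n,N})\to\theta_0(\Phi^{-1}(1-p))$.

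(ii) If $6N^{-3/2}(k-N(N-1)/4)\to z\in\RR$, then $\beta(D^{\rm inv}_{k,N})\to\theta_{1/2}(-z)$, and $\theta_{1/2}(-z)>\theta_0(-z)$.
\end{theorem}

\section{Proof of the Scaling Limits}

This section proves Theorems \ref{thm:window} and \ref{thm:other} and sets up tools used later. The constant $C$ may change from line to line. For an open set $D\subset\RR^N$, let
\[
a_D(T)\doteq\PP\big(X(t)\in D\text{ for all }t\in[0,T]\big).
\]
We use Gross's inequality \cite{Gr} in the form
\begin{equation}\label{eq:lsi}
\int f^2\log f^2\,d\gamma_N\le4\,\cE(f)\qquad\text{when }\int f^2d\gamma_N=1 .
\end{equation}

\begin{proposition}\label{prop:key}
For every $N$, every nonempty open $D\subset\RR^N$ and every $T>0$,
\[
\frac{-\log a_D(T)}{T+4}\le\beta(D)\le\frac{-\log a_D(T)}{T}.
\]
\end{proposition}

\begin{proof}
The semigroup $P^D_t$ of $X$ killed on leaving $D$ is the self-adjoint semigroup on $L^2(D,\gamma_N)$ associated with $\cE$ on $H^1_0(D,\gamma_N)$ \cite[Section 4.4]{FOT}. Hence $a_D(T)=\langle1,P^D_T1\rangle\le e^{-T\beta(D)}$.

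The embedding of $H^1(\RR^N,\gamma_N)$ in $L^2(\gamma_N)$ is compact, so \eqref{eq:var} has a minimizer $\phi\ge0$. The spectral theorem gives $a_D(T)\ge e^{-T\beta(D)}\langle1,\phi\rangle^2$. By Jensen's inequality for the probability measure $\phi^2d\gamma_N$, and then \eqref{eq:lsi},
\[
\log\langle1,\phi\rangle=\log\int_{\{\phi>0\}}\phi^{-1}\,\phi^2d\gamma_N\ge-\frac12\int\phi^2\log\phi^2\,d\gamma_N\ge-2\beta(D).
\]
Therefore $a_D(T)\ge e^{-(T+4)\beta(D)}$.
\end{proof}

Letting first $N$ and then $T$ tend to infinity, we obtain, for any open sets $D_N\subset\RR^N$,
\begin{equation}\label{eq:transfer}
a_{D_N}(T)\to\PP\Big(\min_{[0,T]}G_c>y\Big)\ \text{ for all }T>0
\quad\Longrightarrow\quad\beta(D_N)\to\theta_c(y).
\end{equation}

We need three lemmas, which are proved in Section \ref{sec:lem3}. Let $\|\xi\|_\psi\doteq\inf\{r>0:\EE e^{|\xi|/r}\le2\}$, so that $\PP(|\xi|\ge x)\le2e^{-x/\|\xi\|_\psi}$. We recall two standard facts \cite[Section 2.2]{VW}, the first of which follows from Bernstein's inequality.
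\begin{itemize}
\item[(F1)] A sum of independent centered variables bounded by $2$, with total variance at most $v$, where $v\ge1/2$, has $\psi$-norm at most $C\sqrt v$.
\item[(F2)] $\|\max_{j\le K}|\xi_j|\|_\psi\le C\log(K+1)\max_{j\le K}\|\xi_j\|_\psi$.
\end{itemize}

\begin{lemma}\label{lem:chain}
Let $V_1,\dots,V_M$, $M\le N$, be independent continuous processes. Suppose that, for some $y\in\RR$ and $A\ge1$,
\begin{equation}\label{eq:visit}
\PP(V_i\text{ visits }y\text{ during }I)\le A|I|^{1/2}\quad\text{for all $i$ and all compact intervals }I .
\end{equation}
Put $R(t)\doteq\sum_i\big(\one\{V_i(t)>y\}-\PP(V_i(t)>y)\big)$. There is a universal $C$ such that, whenever $N|I|^{1/2}\ge1$,
\[
\Big\|\sup_{s,t\in I}|R(t)-R(s)|\Big\|_\psi\le C(AN)^{1/2}|I|^{1/4}.
\]
\end{lemma}

\begin{lemma}\label{lem:visit}
Let $V$ be a stationary solution of $dV=(b(V)-V/2)\,dt+dW$, where $W$ is a standard Brownian motion. If $|b|$, $|y|$ and the Lebesgue density of $V(0)$ are bounded by $L$, then $V$ satisfies \eqref{eq:visit} with $A=A(L)$.
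\end{lemma}

\begin{lemma}\label{lem:gauss}
For $c\in[0,1]$ and $T>0$, the law of $\min_{[0,T]}G_c$ has no atoms and has full support. For $c\in(0,1]$ and $y\in\RR$, we have $0<\theta_0(y)<\theta_c(y)<\infty$.
\end{lemma}

\subsection{Proofs of Theorems \ref{thm:window} and \ref{thm:other}}

Let $S(t)\doteq\#\{i:X_i(t)>0\}$. By Sheppard's formula, the probability that $X_i(0)$ and $X_i(t)$ have opposite signs is
\begin{equation}\label{eq:q}
q(t)\doteq\pi^{-1}\arccos(e^{-t/2}),\qquad\text{and}\qquad q(t)\sim\sqrt t/\pi\ \text{ as }t\downarrow0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:window}]
Let $\hat S_N\doteq(2S-N)/\sqrt N$. This is a normalized sum of $N$ independent, identically distributed signs with covariance $1-2q=\rho_1$. Its finite-dimensional distributions therefore converge to those of $G_1$.

Divide $[0,T]$ into $K$ equal intervals. By Lemmas \ref{lem:chain} and \ref{lem:visit} and (F2), for large $N$ the largest oscillation of $\hat S_N$ over one of these intervals has $\psi$-norm at most $C(T/K)^{1/4}\log(K+1)$. This bound tends to zero as $K\to\infty$, so $\min_{[0,T]}\hat S_N$ converges in law to $\min_{[0,T]}G_1$. The limit has no atoms, and so
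\[
a_{D_{n,N}}(T)=\PP\Big(\min_{[0,T]}\hat S_N\ge\frac{2n-N}{\sqrt N}\Big)\to\PP\Big(\min_{[0,T]}G_1>2z\Big).
\]
The theorem follows from \eqref{eq:transfer} and Lemma \ref{lem:gauss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:other}]
(i) Let $y\doteq\Phi^{-1}(1-p)$, and let $Y'(t)$ be the $n$th largest of $X_2(t),\dots,X_N(t)$. Then $X(t)\in D^{\rm lead}_{n,N}$ exactly when $X_1(t)>Y'(t)$. Fix $\eps>0$. By Lemmas \ref{lem:chain} and \ref{lem:visit}, and the law of large numbers at time $0$,
\[
N^{-1}\#\{j\ge2:X_j(t)>y\pm\eps\}\to1-\Phi(y\pm\eps)
\]
uniformly on $[0,T]$, in probability. Hence $Y'\to y$ in the same sense. Since $X_1$ has the law of $G_0$, whose minimum has no atoms, \eqref{eq:transfer} applies.

(ii) Let
\[
\hat V_N(t)\doteq6N^{-3/2}\sum_{i<j}\big(\one\{X_j(t)>X_i(t)\}-\tfrac12\big)=6N^{-3/2}\Big(\frac{N(N-1)}4-\inv(X(t))\Big).
\]
We use two devices of Hoeffding \cite{Ho48,Ho63}. First, write $\one\{x'>x\}-\frac12=\Phi(x')-\Phi(x)+g(x,x')$. The kernel $g$ is bounded and has mean zero in each variable. At a fixed time the variables $g(X_i,X_j)$, $i<j$, are therefore orthogonal, and
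\[
\hat V_N(t)=6N^{-3/2}\sum_{i=1}^N(2i-N-1)\big(\Phi(X_i(t))-\tfrac12\big)+O_{L^2}(N^{-1/2}).
\]
We have $\sum_i(2i-N-1)^2\sim N^3/3$. Sheppard's formula shows that $\Phi(X_i(0))$ and $\Phi(X_i(t))$ have covariance $(2\pi)^{-1}\arcsin(e^{-|t|/2}/2)=\rho_{1/2}(t)/12$. By the Lindeberg theorem, the finite-dimensional distributions of $\hat V_N$ converge to those of $G_{1/2}$.

Second, split the pairs $i<j$ into $N$ classes according to $i+j$ modulo $N$. Pairs in one class are disjoint, so within a class the processes $(X_j-X_i)/\sqrt2$ are independent copies of $G_0$. Apply Lemma \ref{lem:chain} to each class and add the bounds. For large $N$, the oscillation of $\hat V_N$ over a fixed interval $I$ then has $\psi$-norm at most $C|I|^{1/4}$.

As in the previous proof, $\min_{[0,T]}\hat V_N$ converges in law to $\min_{[0,T]}G_{1/2}$. Thus \eqref{eq:transfer} applies with $y=-z$. The strict inequality is part of Lemma \ref{lem:gauss}.
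\end{proof}

\subsection{Proofs of Lemmas \ref{lem:chain}--\ref{lem:gauss}}\label{sec:lem3}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
Put $v\doteq AN|I|^{1/2}\ge1$ and $v_l\doteq v2^{-l/2}$. Let $L$ be the least integer $l\ge0$ with $v_l\le1$. Then $v_L\ge1/2$ and $L\le1+2\log_2v$.

Consider a dyadic subinterval of $I$ of generation $l\le L$. The increment of $R$ over it is a sum of independent centered variables, of total variance at most $v_l$ by \eqref{eq:visit}. By (F1), its $\psi$-norm is at most $C\sqrt{v_l}$. On a subinterval of generation $L$, the oscillation of $R$ is at most $\nu+\EE\nu$, where $\nu$ counts the processes that visit $y$ during it. Since $\EE\nu\le1$, (F1) bounds the $\psi$-norm of this oscillation by $C$.

Each point of $I$ is joined to the left endpoint by at most one dyadic interval of each generation $l\le L$, followed by part of an interval of generation $L$. By (F2), the norm in question is at most $C\sum_{l\le L}(l+1)\sqrt{v_l}+C(L+1)\le C\sqrt v$.
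\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:visit}]
We may take $I=[0,t]$ with $t\le1$. We have
\[
e^{s/2}V(s)=V(0)+\int_0^se^{r/2}b(V(r))\,dr+\int_0^se^{r/2}\,dW(r).
\]
So a visit to $y$ during $I$ forces $|V(0)-y|\le3Lt+\max_{s\le t}|\int_0^se^{r/2}dW(r)|$. The right side is independent of $V(0)$ and has mean at most $(3L+C)\sqrt t$. The bound on the density of $V(0)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
For $c>0$, the Taylor series of $\arcsin$ gives $\rho_c(t)=\sum_{j\ge0}w_je^{-(2j+1)|t|/2}$, where $w_j>0$ and $\sum_jw_j=1$. For $c=0$, put $w_0=1$. In both cases $G_c$ has the law of $\sqrt{w_0}\,G_0+G'$, with $G'$ continuous and independent of $G_0$.

By Girsanov's theorem, adding a constant to $G_0$ produces an equivalent law on $C[0,T]$. Hence the law of $\min_{[0,T]}G_c$ is equivalent to all its translates. Such a law has no atoms and has full support. By subadditivity, $\theta_c(y)<\infty$. Also $\theta_0(y)>0$, because the minimizer in \eqref{eq:var} for a half-line is not constant.

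Now let $c>0$. The series shows that $\rho_c(t)\le w_0e^{-|t|/2}+(1-w_0)e^{-3|t|/2}$, with equality at $t=0$. Let $H\doteq\{x\in\RR^2:\sqrt{w_0}\,x_1+\sqrt{1-w_0}\,x_2>y\}$. Slepian's inequality and the spectral theorem give
\[
\PP\Big(\min_{[0,T]}G_c>y\Big)\le\PP\big((X_1(t),X_2(3t))\in H\text{ for all }t\le T\big)\le e^{-\mu T},
\]
where $\mu$ is the infimum of $\cE(f)+\int(\partial_2f)^2d\gamma_2$ over normalized $f\in H^1_0(H,\gamma_2)$. By compactness this infimum is attained, say at $f$.

Rotation invariance gives $\beta(H)=\theta_0(y)$, so $\mu\ge\theta_0(y)+\int(\partial_2f)^2d\gamma_2$. Extend $f$ by zero outside $H$. If $\partial_2f=0$, then $f$ is constant on almost every vertical line. Each such line contains a half-line outside $H$, so $f=0$, which is impossible. Thus $\theta_c(y)\ge\mu>\theta_0(y)$.
\end{proof}

\section{Proof of the Asymptotics Below the Window}

In this section we write
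\[
m\doteq n-1,\quad \lambda\doteq1-\frac{2m}N,\quad u\doteq\lambda\sqrt N,\quad \sigma\doteq\frac{\pi^2}{u^4},\quad b_k\doteq2^{-N}\binom Nk,\quad F\doteq\sum_{k\le m}b_k .
\]
We assume that $u\to\infty$ and $\lambda\to\ell\in[0,1]$. Our aim is to show that $\sigma\beta_n(N)/F\to\kappa(\ell)$.

Let $Y(t)\doteq X_{(n)}(t)$, so that $Y(t)\le0$ exactly when $S(t)\le m$. Write $\PP^*$ and $\PP^k$ for $\PP$ conditioned on $\{S(0)\le m\}$ and on $\{S(0)=k\}$, respectively. All events below are symmetric in the particles. Under $\PP^k$ we may therefore take the particles to be independent, with the first $k$ conditioned to start positive and the others conditioned to start nonpositive.

We begin with some binomial estimates. Put $\varrho\doteq\frac m{N-m}=\frac{1-\lambda}{1+\lambda}\le e^{-2\lambda}$. Since $b_{k-1}\le\varrho\,b_k$ for $k\le m$,
\begin{equation}\label{eq:under}
\PP^*(m-S(0)\ge x)\le e^{-2\lambda x},\qquad x\ge0 .
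\end{equation}
If $\ell<1$ and $L$ is fixed, then uniformly in $j\le L/\lambda$,
\[
\frac{b_{m-j}}{b_m}=\prod_{i=0}^{j-1}\frac{m-i}{N-m+i+1}=\varrho^j\big(1+O(j^2/N)\big)=\varrho^j(1+o(1)).
\]
Together with $b_{m-j}\le\varrho^jb_m$, this gives $b_m\sim(1-\varrho)F$. It also shows that, under $\PP^*$,
\begin{equation}\label{eq:underlim}
m-S(0)\Rightarrow U\ \text{ if }\ell>0,\qquad\lambda(m-S(0))\Rightarrow U_0\ \text{ if }\ell=0,
\end{equation}
where $\Rightarrow$ denotes convergence in law. Both conclusions hold for $\ell=1$ as well, because then $\varrho\to0$. Stirling's formula gives $b_m\ge(2N)^{-1/2}e^{-u^2}$, and Hoeffding's inequality gives $F\le e^{-u^2/2}$. Hence, for large $N$,
\begin{equation}\label{eq:F}
b_m\le3\lambda F,\qquad e^{-2u^2}\le F\le e^{-u^2/2}.
\end{equation}

The next four lemmas are proved in Section \ref{sec:lem4}. The first two describe the returns to $\{S\le m\}$ on the time scale $\sigma$.

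\begin{lemma}\label{lem:tail}
For all $\delta>0$ and all integers $M\ge1$,
\[
\PP^*\big(S(j\delta\sigma)>m,\ 1\le j\le M\big)\to\PP\big(Z_\ell(j\delta)>0,\ 1\le j\le M\big).
\]
\end{lemma}

\begin{lemma}\label{lem:return}
For each $T>0$ there is $c_T>0$ such that $\PP^*(S(\sigma s)\le m)\le2e^{-c_T\sqrt s}$ for $0\le s\le T/\sigma$.
\end{lemma}

The other two control the error made by observing the system on a grid. For $\eta\in(0,1]$, put $h\doteq\eta/(N\lambda)$, and note that $h\to0$.

\begin{lemma}\label{lem:shift}
For each $T>0$ and all large $N$,
\[
\PP\Big(\min_{[0,T]}Y\le0\Big)\le e^{(3+T)\eta}\,\PP\Big(\min_{[0,T]}Y\le-h\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:osc}
Let $\omega_N\doteq\PP(Y(0)>0,\ \min_{[0,\delta\sigma]}Y\le-h)$ and $\eps(\eta,\delta)\doteq\limsup_N\omega_N/(\delta F)$. For each $\eta\in(0,1]$, we have $\eps(\eta,\delta)\to0$ as $\delta\downarrow0$.
\end{lemma}

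\subsection{Proof of Theorem \ref{thm:below}}

\emph{Step 1: exits on a grid.} Fix $T,\delta>0$ and put $K\doteq\lfloor T/(\delta\sigma)\rfloor$, so that $K\to\infty$. Let
\[
H^\delta_N\doteq\PP\big(S(j\delta\sigma)\le m\text{ for some }0\le j\le K\big),\qquad
g_N(l)\doteq\PP^*\big(S(j\delta\sigma)>m,\ 1\le j\le l\big).
\]
Decomposing according to the last such $j$, and using stationarity, gives $H_N^\delta=F\sum_{l=0}^Kg_N(l)$. By Lemma \ref{lem:return}, for $M\le l\le K$,
\begin{equation}\label{eq:g}
0\le g_N(M)-g_N(l)\le2\sum_{j>M}e^{-c_T\sqrt{j\delta}} .
\end{equation}
Let $N\to\infty$ using Lemma \ref{lem:tail}, and then let $M\to\infty$. This gives $H_N^\delta/(KF)\to\delta\kappa_\delta(\ell)$, that is,
\begin{equation}\label{eq:grid}
\frac{\sigma H^\delta_N}{TF}\to\kappa_\delta(\ell).
\end{equation}
Taking $M=0$ in \eqref{eq:g} shows also that $\kappa_\delta(\ell)>0$ when $\delta$ is large.

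\emph{Step 2: exits in continuous time.} Let $H_N\doteq\PP(\min_{[0,T]}Y\le0)=1-a_{D_{n,N}}(T)$. If $Y$ reaches $-h$ during $[0,T]$, then either $Y\le0$ at a grid time, or $Y$ falls from a positive value to $-h$ within one grid interval. By Lemma \ref{lem:shift},
\[
H_N\le e^{(3+T)\eta}\big(H_N^\delta+(K+1)\omega_N\big).
\]
Also $H_N\ge H_N^{\delta'}$ for every $\delta'>0$. Hence \eqref{eq:grid} gives
\[
\sup_{\delta'>0}\kappa_{\delta'}(\ell)\le\liminf_N\frac{\sigma H_N}{TF}\le\limsup_N\frac{\sigma H_N}{TF}\le e^{(3+T)\eta}\big(\kappa_\delta(\ell)+\eps(\eta,\delta)\big).
\]
The left side is positive, and the right side is finite for small $\delta$. Take the lower limit as $\delta\downarrow0$, using Lemma \ref{lem:osc}, and then let $\eta\downarrow0$. We conclude that $\kappa(\ell)=\lim_{\delta\downarrow0}\kappa_\delta(\ell)$ exists in $(0,\infty)$, and that
\begin{equation}\label{eq:H}
H_N\sim T\kappa(\ell)F/\sigma .
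\end{equation}

\emph{Step 3: the exponent.} By \eqref{eq:F}, $F/\sigma\to0$. Thus $-\log a_{D_{n,N}}(T)\sim T\kappa(\ell)F/\sigma$ for every $T$. Proposition \ref{prop:key}, with $T$ arbitrarily large, now gives
\begin{equation}\label{eq:ratio}
r(n,N)\doteq\sigma\beta_n(N)/F\to\kappa(\ell).
\end{equation}
Every $\ell\in[0,1]$ arises from some sequence of ranks with $u\to\infty$, so $\kappa$ is defined on all of $[0,1]$.

To prove continuity, let $\ell_j\to\ell$. By \eqref{eq:ratio}, we can choose $(n_j,N_j)$, with $N_j$ increasing, for which $u\ge j$, $|\lambda-\ell_j|\le1/j$ and $|r(n_j,N_j)-\kappa(\ell_j)|\le1/j$. Applying \eqref{eq:ratio} along this sequence gives $\kappa(\ell_j)\to\kappa(\ell)$.

Finally, take any sequence of ranks with $u\to\infty$. Every subsequence has a further subsequence along which $\lambda$ converges, and along it $r(n,N)/\kappa(\lambda)\to1$. This proves the theorem. \qed

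\subsection{Proofs of Lemmas \ref{lem:tail}--\ref{lem:osc}}\label{sec:lem4}

We use the representation
\begin{equation}\label{eq:rep}
X_i(t)=e^{-t/2}\big(X_i(0)+\tilde B_i(e^t-1)\big),\qquad t\ge0,
\end{equation}
where the $\tilde B_i$ are independent standard Brownian motions, independent of $X(0)$.

\begin{proof}[Proof of Lemma \ref{lem:tail}]
Let $k=k_N$ be any sequence with $0\le m-k=O(1/\lambda)$. Then $N-2k\sim N\lambda$ and $k/N\to(1-\ell)/2$. Write
\[
S(\sigma s)-k=\sum_i\zeta_i(s),\qquad\zeta_i(s)\doteq\one\{X_i(\sigma s)>0\}-\one\{X_i(0)>0\}.
\]
We find the finite-dimensional limit of this sum under $\PP^k$.

\emph{Case 1: $\ell>0$.} The points $X_i(0)/\sqrt\sigma$ have mean density
\[
2\sqrt\sigma\,\varphi(\sqrt\sigma x)\big((N-k)\one\{x\le0\}+k\one\{x>0\}\big).
\]
Since $\sqrt\sigma=\pi/(N\lambda^2)$, this density is uniformly bounded and converges to that in \eqref{eq:intensity}. By \eqref{eq:rep}, $X_i(\sigma s)$ has the sign of a Brownian motion started at $X_i(0)/\sqrt\sigma$ and evaluated at time $(e^{\sigma s}-1)/\sigma$, which tends to $s$.

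Fix a nonzero $v\in\{-1,0,1\}^M$. By dominated convergence, $\sum_i\PP^k((\zeta_i(j\delta))_{j\le M}=v)$ converges to the mean number of particles with pattern $v$ in the Poisson system. Each summand tends to zero, uniformly in $i$. By the Poisson limit theorem, the numbers of particles with the various nonzero patterns converge jointly to independent Poisson variables with these means. Hence $(S(j\delta\sigma)-k)_{j\le M}\Rightarrow(J(j\delta))_{j\le M}$.

\emph{Case 2: $\ell=0$.} By \eqref{eq:q}, $\lambda\sum_i\zeta_i(s)$ has mean $\lambda(N-2k)q(\sigma s)$, which tends to $\sqrt s$. Let $0\le s<s'$ and $q'\doteq q(\sigma(s'-s))$. By the symmetry $X_i\mapsto-X_i$, we have $|\zeta_i(s')-\zeta_i(s)|=1$ with probability $q'$, whatever the initial sign. The variance of $\lambda\sum_i(\zeta_i(s')-\zeta_i(s))$ is therefore $\lambda^2Nq'(1+O(q'))$, which tends to $\sqrt{s'-s}$. The summands are independent and bounded by $\lambda\to0$. By the Lindeberg theorem, the finite-dimensional distributions of $\lambda(S(\sigma s)-k)$ converge to those of $\sqrt s+W^{1/4}(s)$.

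In both cases the limit does not depend on the sequence $k_N$. Under $\PP^*$, the convergence therefore holds jointly with \eqref{eq:underlim}, and the two limits are independent. The stated probabilities converge because the variables are integer valued in Case 1, and because $Z_0(j\delta)$ has no atoms in Case 2.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:return}]
Put $t=\sigma s$ and $x=N\lambda q(t)/2$. For $k\le m$, the variable $S(t)-k$ is, under $\PP^k$, a sum of independent terms that lie within $1$ of their means. Its mean is $(N-2k)q(t)\ge2x$ and its variance is at most $Nq(t)$. Bernstein's inequality gives
\[
\PP^k(S(t)-k\le x)\le\exp\Big(-\frac{x^2}{2(Nq(t)+x/3)}\Big)\le e^{-u^2q(t)/10}.
\]
By \eqref{eq:under}, $\PP^*(m-S(0)\ge x)\le e^{-u^2q(t)}$. Hence $\PP^*(S(t)\le m)\le2e^{-u^2q(t)/10}$. To conclude, note that $q(t)/\sqrt t$ is bounded away from zero on $(0,T]$ and that $u^2\sqrt t=\pi\sqrt s$.
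\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:shift}]
Let $E_0$ and $E_h$ be the events on the left and on the right. Subtracting $h$ from every particle subtracts $h$ from $Y$. Write $dX_i=-\frac12X_i\,dt+dW_i$. By the Cameron--Martin formula, $\PP(E_0)=\EE[\Xi\,\one_{E_h}]$, where
\[
\Xi\doteq\exp\Big(-h\sum_i\big(X_i(0)+\tfrac12W_i(T)\big)-\frac{w}2\Big),\qquad w\doteq Nh^2\Big(1+\frac T4\Big)=\frac{\eta^2}{u^2}\Big(1+\frac T4\Big).
\]
For $r>1$, H\"older's inequality gives $\PP(E_0)\le e^{(r-1)w/2}\PP(E_h)^{1-1/r}$. Equivalently,
\[
\PP(E_h)\ge\PP(E_0)\cdot\PP(E_0)^{1/(r-1)}e^{-rw/2}.
\]
Take $r=1+u^2/\eta$, which is at most $2u^2/\eta$ for large $N$. By \eqref{eq:F}, $\PP(E_0)\ge F\ge e^{-2u^2}$, so $\PP(E_0)^{1/(r-1)}\ge e^{-2\eta}$. Also $rw/2\le\eta(1+T/4)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:osc}]
Let $S^h(t)\doteq\#\{i:X_i(t)>-h\}$ and $\tau\doteq\delta\sigma$, so that $\tau\to0$. Then
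\begin{equation}\label{eq:omega}
\omega_N=\sum_{j=1}^{N-m}b_{m+j}\,\PP^{m+j}\Big(\min_{[0,\tau]}S^h\le m\Big).
\end{equation}

\emph{Case 1: $\ell>0$.} Let $\alpha\doteq\PP(\min_{[0,\tau]}X_1\le-h\mid X_1(0)>0)$. The $j$th event in \eqref{eq:omega} requires at least $j$ of the $m+j$ initially positive particles to reach $-h$. Since $b_{m+j}\binom{m+j}j=b_m\binom{N-m}j$,
\begin{equation}\label{eq:count}
\omega_N\le\sum_{j\ge1}b_{m+j}\binom{m+j}j\alpha^j\le F\,(e^{N\alpha}-1).
\end{equation}
For large $N$ we have $e^\tau-1\le2\tau$. By \eqref{eq:rep} and the reflection principle,
\[
\alpha\le\int_0^\infty e^{-(h+x)^2/(4\tau)}dx\le\sqrt{\pi\tau}\,e^{-h^2/(4\tau)}.
\]
Substituting the values of $h$ and $\tau$, we get
\[
\limsup_NN\alpha\le\pi^{3/2}\ell^{-2}\sqrt\delta\,\exp\Big(-\frac{\eta^2\ell^2}{4\pi^2\delta}\Big).
\]
The right side is $o(\delta)$ as $\delta\downarrow0$, which proves the lemma in this case.

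\emph{Case 2: $\ell=0$.} Fix $\eta$ and $\delta$, and let $k=m+j$ with $j\ge1$. The estimates below hold for large $N$, uniformly in $j$ and in $t\in[0,\tau]$.

We first bound the mean of $S^h$ from below. Since $N-2k\ge-2j$ and $q(t)\le1/4$,
\[
\EE^kS(t)=k+(N-2k)q(t)\ge m+j/2 .
\]
A particle conditioned to start nonpositive has, at time $t$ and at a point $x\le0$, density $2\varphi(x)\PP(X_1(0)\le0\mid X_1(t)=x)\ge\varphi(x)$. It therefore lies in $(-h,0]$ with probability at least $h/3$. There are $N-k\ge N/2-j$ such particles, so
\begin{equation}\label{eq:mean}
\EE^kS^h(t)\ge m+\frac j2+\Big(\frac N2-j\Big)\frac h3\ge m+\frac{\eta+\lambda j}{6\lambda}.
\end{equation}

Next we bound the fluctuations. Under $\PP^k$, the law of each path has density at most $2$ with respect to the stationary law. So \eqref{eq:visit} holds at level $-h$ with a universal $A$. Moreover, $N\sqrt\tau=\pi\sqrt\delta/\lambda^2\to\infty$, and the variance of $S^h(0)$ is at most $Nh=\eta/\lambda\le\sqrt\delta/\lambda^2$. Lemma \ref{lem:chain} and (F1) give, under $\PP^k$,
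\[
\Big\|\sup_{t\le\tau}|S^h(t)-\EE^kS^h(t)|\Big\|_\psi\le C\delta^{1/4}/\lambda,
\]
with $C$ universal. With \eqref{eq:mean}, this yields a universal $c_1>0$ such that
\[
\PP^{m+j}\Big(\min_{[0,\tau]}S^h\le m\Big)\le2\exp\big(-c_1\delta^{-1/4}(\eta+\lambda j)\big).
\]

Finally, $b_{m+j}\le\varrho^{-j}b_m\le3\lambda Fe^{3\lambda j}$, by \eqref{eq:F} and because $\lambda\to0$. If $c_1\delta^{-1/4}\ge4$, then \eqref{eq:omega} gives
\[
\omega_N\le6\lambda Fe^{-c_1\eta\delta^{-1/4}}\sum_{j\ge1}e^{-\lambda j}\le6Fe^{-c_1\eta\delta^{-1/4}}.
\]
Thus $\eps(\eta,\delta)\le6\delta^{-1}e^{-c_1\eta\delta^{-1/4}}$, which tends to zero with $\delta$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:orthant}}

Here $m=0$, $\lambda=1$, $F=2^{-N}$ and $\sigma=\pi^2/N^2$. The asymptotics follow from Theorem \ref{thm:below} and \eqref{eq:sphere}, so it remains to bound $\kappa(1)$.

The argument for \eqref{eq:count} also applies with $h=0$ and $\tau=\sigma$. In that case $\alpha=2q(\sigma)\sim2/N$, by the reflection principle. Hence $\PP(\min_{[0,\sigma]}Y\le0)\le(e^2+o(1))F$. A union bound over $\lceil T/\sigma\rceil$ intervals and \eqref{eq:H} give $\kappa(1)\le e^2$.

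For the lower bound, let $\nu$ be the number of $j\in\{0,\dots,K\}$ with $S(j\delta\sigma)=0$. Then $H^\delta_N\ge(\EE\nu)^2/\EE\nu^2$. We have $\PP^*(S(\sigma s)=0)=(1-q(\sigma s))^N\to e^{-\sqrt s}$. Lemma \ref{lem:return} justifies dominated convergence in $\EE\nu^2$, so \eqref{eq:grid} gives
\[
\kappa_\delta(1)\ge\Big(\delta+2\delta\sum_{j\ge1}e^{-\sqrt{j\delta}}\Big)^{-1}.
\]
As $\delta\downarrow0$, the right side tends to $(2\int_0^\infty e^{-\sqrt s}ds)^{-1}=1/4$. \qed

\section{Proof of the Asymptotics Above the Window}

\begin{proof}[Proof of Theorem \ref{thm:above}]
\emph{Step 1: the function $\cI$.} In the definition of $\cI$ we may restrict to $f\ge0$. The map $f^2\mapsto\cE(f)$ is convex, so $\cI$ is convex. It is also nondecreasing, and it is lower semicontinuous by compactness of the Sobolev embedding. Moreover $\cI(1)=\theta_0(0)=1/2$. It follows that $\cI$ is continuous on $(1/2,1]$.

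Let $\chi\doteq\one_{(0,\infty)}-\frac12$. The stationary process $\chi(X_1)$ has covariance $\rho_1/4$, so
\begin{equation}\label{eq:log2}
\sup_{g}\frac{\langle\chi,g\rangle^2}{\cE(g)}=\langle\chi,(-\cL)^{-1}\chi\rangle=\frac14\int_0^\infty\rho_1(t)\,dt=\frac1\pi\int_0^1\frac{\arcsin x}x\,dx=\frac{\log2}2,
\end{equation}
where the supremum is over nonconstant $g\in H^1(\RR,\gamma_1)$.

Let $f$ be admissible for $\cI(\frac12+s)$. Write $f=\bar f+g$, where $\bar f\doteq\int f\,d\gamma_1\in[-1,1]$. By \eqref{eq:log2} and the Poincar\'e inequality $\int g^2d\gamma_1\le2\cE(g)$,
\[
s\le\int\chi f^2d\gamma_1=2\bar f\langle\chi,g\rangle+\int\chi g^2d\gamma_1\le\sqrt{2\log2\cdot\cE(f)}+\cE(f).
\]
Hence $\cI>0$ on $(1/2,1]$, and $\cI(\frac12+s)\ge(1-o(1))s^2/(2\log2)$ as $s\downarrow0$.

Conversely, fix $\eps>0$. By \eqref{eq:log2} and density, there is a smooth $g$, constant outside a compact set, with $\int g\,d\gamma_1=0$, $\langle\chi,g\rangle=1+\eps$ and $\cE(g)\le2(1+\eps)^3/\log2$. For small $s$, the function $f^{(s)}\doteq\sqrt{1+sg}$ is normalized and satisfies
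\begin{equation}\label{eq:fs}
\int_0^\infty(f^{(s)})^2d\gamma_1=\tfrac12+(1+\eps)s,\qquad
\cE(f^{(s)})\sim\frac{s^2}4\cE(g)\le(1+\eps)^3\frac{s^2}{2\log2}.
\end{equation}
This proves the stated behavior of $\cI$ near $1/2$.

\emph{Step 2: the lower bound.} Let $\phi\in C_c^\infty(D_{n,N})$ be normalized. Let $f^2$, with $f\ge0$, be the average of the $N$ one-dimensional marginal densities of $\phi^2d\gamma_N$ with respect to $\gamma_1$. The Cauchy--Schwarz inequality gives
\[
f'(x)^2\le\frac1N\sum_{i=1}^N\int(\partial_i\phi)^2\big|_{x_i=x}\,d\gamma_{N-1}\quad\text{for almost every }x,
\]
and therefore $\cE(\phi)\ge N\cE(f)$. Every point of $D_{n,N}$ has at least $n$ positive coordinates, so $\int_0^\infty f^2d\gamma_1\ge n/N$. By \eqref{eq:var}, $\beta_n(N)\ge N\cI(n/N)$.

\emph{Step 3: the upper bound.} Let $p_N\doteq n/N$ satisfy $\sqrt N(p_N-\frac12)\to\infty$. By Step 1, $N\cI(p_N)\to\infty$. Passing to a subsequence, we may assume that $p_N\to p$. If $p=1$, then $\beta_n(N)\le\beta_N(N)=N/2\sim N\cI(p_N)$, and we are done.

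Suppose that $p<1$, and fix $\eps>0$. If $p=1/2$, let $f_N\doteq f^{(p_N-1/2)}$ as in \eqref{eq:fs}. If $p>1/2$, let $f_N\doteq f$, where $f$ is smooth, positive, normalized and constant outside a compact set, with $\int_0^\infty f^2d\gamma_1>p$ and $\cE(f)\le(1+\eps)\cI(p)$. Such an $f$ exists by continuity of $\cI$ and density. In both cases $f_N$ and $f_N'/f_N$ are uniformly bounded for large $N$, and
\begin{equation}\label{eq:tilt}
\cE(f_N)\le\big((1+\eps)^3+o(1)\big)\cI(p_N),\qquad\sqrt N\Big(\int_0^\infty f_N^2d\gamma_1-p_N\Big)\to\infty .
\end{equation}

Fix $T>0$. Let $\QQ$ be the law on $[0,T]$ of $N$ independent stationary solutions of
\[
dV=\big((f_N'/f_N)(V)-V/2\big)\,dt+dW .
\]
Each has marginal law $f_N^2d\gamma_1$. By Girsanov's theorem and \eqref{eq:lsi}, the relative entropy of $\QQ$ with respect to the law of $X$ on $[0,T]$ is
\[
\mathcal H=N\Big(\int f_N^2\log f_N^2\,d\gamma_1+T\cE(f_N)\Big)\le N(T+4)\cE(f_N).
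\]
By Lemmas \ref{lem:chain} and \ref{lem:visit} and (F1), the variables $N^{-1/2}\sup_{t\le T}|S(t)-N\int_0^\infty f_N^2d\gamma_1|$ are tight under $\QQ$. In view of \eqref{eq:tilt}, the event $E\doteq\{\min_{[0,T]}S\ge n\}$ satisfies $\QQ(E)\to1$.

The entropy inequality states that $-\QQ(E)\log\PP(E)\le\mathcal H+\log2$. Since $\PP(E)=a_{D_{n,N}}(T)$, Proposition \ref{prop:key} gives
\[
T\beta_n(N)\le(1+o(1))\big(N(T+4)\cE(f_N)+\log2\big).
\]
Hence $\limsup_N\beta_n(N)/(N\cI(p_N))\le(1+4/T)(1+\eps)^3$. Let $T\to\infty$ and $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tails}]
Let $y_j\to-\infty$. For fixed $j$ and $n=\lceil(N+y_j\sqrt N)/2\rceil$, Theorem \ref{thm:window} and the central limit theorem give
\[
\frac{\beta_n(N)}{\lambda^4N^22^{-N}\sum_{k<n}\binom Nk}\to\frac{\theta_1(y_j)}{y_j^4\Phi(y_j)} .
\]
Choose an increasing sequence $N_j\ge jy_j^2$ for which the two sides differ by at most $1/j$. Along this sequence $\lambda\to0$ and Theorem \ref{thm:below} applies, so the left side tends to $\kappa(0)/\pi^2$. This proves the first claim.

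If $y_j\to\infty$, choose instead $N_j\ge jy_j^2$ so that $|\beta_n(N_j)-\theta_1(y_j)|\le1$. Theorem \ref{thm:above} then gives $\theta_1(y_j)\sim N_j\cI(n/N_j)\sim y_j^2/(8\log2)$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Al} J.~M.~P. Albin. On extremal theory for stationary processes. \emph{Ann. Probab.} 18 (1990), 92--128.
\bibitem{AC} J.~M.~P. Albin and H.~Choi. A new proof of an old result by Pickands. \emph{Electron. Commun. Probab.} 15 (2010), 339--345.
\bibitem{BS} R.~Ba\~nuelos and R.~G. Smits. Brownian motion in cones. \emph{Probab. Theory Related Fields} 108 (1997), 299--319.
\bibitem{BN} E.~Ben-Naim. On the mixing of diffusing particles. arXiv:1010.2563 (2010).
\bibitem{BK} E.~Ben-Naim and P.~L. Krapivsky. First-passage exponents of multiple random walks. \emph{J. Phys. A} 43 (2010), 495008. arXiv:1009.0239.
\bibitem{BKs} E.~Ben-Naim and P.~L. Krapivsky. First passage in conical geometry and ordering of Brownian particles. arXiv:1306.2990 (2013).
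\bibitem{BCF} M.~F. Betta, F.~Chiacchio and A.~Ferone. Isoperimetric estimates for the first eigenfunction of a class of linear elliptic problems. \emph{Z. Angew. Math. Phys.} 58 (2007), 37--52.
\bibitem{Br} L.~Breiman. First exit times from a square root boundary. \emph{Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, Vol.~II, Part 2 (1967), 9--16.
\bibitem{Ca} E.~A. Carlen. Superadditivity of Fisher's information and logarithmic Sobolev inequalities. \emph{J. Funct. Anal.} 101 (1991), 194--211.
\bibitem{DB} R.~D. DeBlassie. Exit times from cones in $\RR^n$ of Brownian motion. \emph{Probab. Theory Related Fields} 74 (1987), 1--29.
\bibitem{DHJL} K.~D\c{e}bicki, E.~Hashorva, L.~Ji and C.~Ling. Extremes of order statistics of stationary processes. arXiv:1403.7354 (2014).
\bibitem{DM} A.~Dembo and S.~Mukherjee. No zero-crossings for random polynomials and the heat equation. \emph{Ann. Probab.} 43 (2015), 85--118.
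\bibitem{DV} M.~D. Donsker and S.~R.~S. Varadhan. Asymptotic evaluation of certain Markov process expectations for large time, I. \emph{Comm. Pure Appl. Math.} 28 (1975), 1--47.
\bibitem{DGL} D.~D\"urr, S.~Goldstein and J.~L. Lebowitz. Asymptotics of particle trajectories in infinite one-dimensional systems with collisions. \emph{Comm. Pure Appl. Math.} 38 (1985), 573--597.
\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. De Gruyter, 2011.
\bibitem{Gr} L.~Gross. Logarithmic Sobolev inequalities. \emph{Amer. J. Math.} 97 (1975), 1061--1083.
\bibitem{Ho48} W.~Hoeffding. A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19 (1948), 293--325.
\bibitem{Ho63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.
\bibitem{HR} E.~Humbert and K.~Raschel. On the first hitting time of a high-dimensional orthant. arXiv:2411.17023 (2024).
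\bibitem{LS} W.~V. Li and Q.-M. Shao. A normal comparison inequality and its applications. \emph{Probab. Theory Related Fields} 122 (2002), 494--508.
\bibitem{MB} S.~N. Majumdar and A.~J. Bray. Large-deviation functions for nonlinear functionals of a Gaussian stationary Markov process. \emph{Phys. Rev. E} 65 (2002), 051112.
\bibitem{Pi} J.~Pickands III. Upcrossing probabilities for stationary Gaussian processes. \emph{Trans. Amer. Math. Soc.} 145 (1969), 51--73.
\bibitem{Sw} J.~Swanson. Weak convergence of the scaled median of independent Brownian motions. \emph{Probab. Theory Related Fields} 138 (2007), 269--304.
\bibitem{VW} A.~W. van der Vaart and J.~A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.
\end{thebibliography}

\end{document}
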